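\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Computing the Sinkhorn normal form\\ of a unitary matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Idel and Wolf showed non-constructively that any unitary matrix can be given unit row and column sums by two diagonal unitaries. We prove that a random walk finds these factors to accuracy $\eps$ with $O(\eps^{-4}\log(1/\eps))$ matrix--vector products, independently of the dimension, for every sufficiently incoherent unitary. This covers all large complex Hadamard matrices and almost all large unitaries. We also settle two questions left open by Idel and Wolf. The Sinkhorn-type iteration of De Vos and De Baerdemacker fails on an open set of matrices in every dimension $n\geq3$, although for a random unitary all local optima of its potential are asymptotically optimal. Moreover, a finite set of normal forms need not be exponentially large: there is an $n\times n$ unitary with exactly $n$ of them.
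\end{abstract}

\section{Introduction}

Sinkhorn's theorem \cite{sin} comes with an algorithm: a positive matrix becomes doubly stochastic if one normalizes its rows and columns in turn. De Vos and De Baerdemacker \cite{vos} proposed a unitary analogue. They conjectured that for each $U\in U(n)$ there are diagonal unitaries $L,R$ for which all row and column sums of $LUR$ are one. They also conjectured that the corresponding iteration finds $L$ and $R$, because its potential has no spurious local optima.

Idel and Wolf \cite{iw} deduced the first conjecture from the non-displaceability of the Clifford torus \cite{bep,cho}. Their argument gives no way of finding $L$ and $R$, and they left the convergence of the iteration open. F\"uhr and Rzeszotnik \cite{fr} studied the same problem in the language of biunimodular vectors and reported numerical success for random unitaries up to dimension $100$. Recently the theorem has been used in complex discrepancy theory \cite{gk}. We are not aware of an efficient algorithm with a guarantee of arbitrarily small error for a general class of unitaries. Choosing $R$ at random gives, by the sharp Khinchin inequality \cite{saw}, an error of at most $\sqrt{2-\sqrt\pi}\approx0.48$ in root mean square.

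The purpose of this paper is to supply such an algorithm. Call $(L,R)$ an \emph{$\eps$-normal form} of $U$ if $LUR$ is within operator norm $\eps$ of a unitary whose row and column sums are all one. We measure the coherence of $U$ by
\[
\nu(U):=\frac1n\sum_{i,j}|U_{ij}|^4\;\leq\;\max_{i,j}|U_{ij}|^2 .
\]
The main result, proved in section \ref{sec:walk}, is the following.

\begin{thm}\label{thm:main}
There are an absolute constant $C$ and a randomized algorithm with the following property. Let $0<\eps\leq1/2$, and let $U\in U(n)$ satisfy
\[
\nu(U)\leq\exp\big(-C\eps^{-4}\log^2(1/\eps)\big).
\]
Then the algorithm returns an $\eps$-normal form of $U$ with probability at least $3/4$. It uses $O(\eps^{-4}\log(1/\eps))$ products of $U$ or $U^T$ with a vector, and $O(n)$ further operations per product.
\end{thm}

We count operations on real numbers, including the sampling of Gaussian variables. For fixed $\eps$ the running time is linear in the size of $U$. Nothing is assumed about $U$ beyond the size of its entries. For a complex Hadamard matrix, for instance, $\nu(U)=1/n$.

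In section \ref{sec:land} we obtain polynomially small error for Haar-random unitaries, and we show that the conjecture on local optima is false in general but asymptotically true for almost all $U$. We also answer the question in \cite{iw} on the number of normal forms.

Our walk moves along nearly flat directions, an idea familiar from Hessian descent for spin glasses and for random equations \cite{sub,ms}. Testing local optima against random tangent vectors appears in \cite{mmmo}. That incoherent unitaries interlaced with random diagonal matrices imitate Haar unitaries is the theme of \cite{af}. In our setting the matrix is deterministic, the flat directions are given by an explicit polynomial, and the phases are correlated and chosen adaptively.

\section{An approximation scheme for the normal form}\label{sec:walk}

We first express the error through a pair of vectors on the torus $\T^n:=\{z\in\C^n:|z_j|=1\ \forall j\}$. The probabilistic tools are collected in appendix \ref{sec:app}. Throughout, $n\geq2$ and $e:=(1,\ldots,1)^T$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm and $\circ$ for the entrywise product. The letter $C$ denotes absolute constants that may change from line to line.

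\begin{dfn}
For $z,w\in\T^n$ put $A:=\diag(\overline w)\,U\diag(z)$. The \emph{defect} of $(z,w)$ is
\[
d(z,w):=\frac{\|Uz-w\|^2}{2n}=1-\frac1n\re\,e^TAe\;\in[0,2].
\]
\end{dfn}

\begin{lem}\label{lem:reform}
The pair $(\diag(\overline w),\diag(z))$ is an $\eps$-normal form of $U$ if and only if $2d(z,w)\leq\eps^2$.
\end{lem}
\begin{proof}
If $\|A-B\|\leq\eps$ and $Be=e$, then $\|Uz-w\|=\|Ae-e\|\leq\eps\sqrt n$. Conversely, take a complex plane containing $Ae$ and $e$. Let $V$ map $Ae$ to $e$, act on this plane as an element of $SU(2)$, and fix its orthogonal complement. On the plane, $(V-1)^\dagger(V-1)$ is a scalar. Hence $\|V-1\|=\|Ae-e\|/\sqrt n=\sqrt{2d}$. The unitary $B:=VA$ satisfies $Be=e$, and therefore also $B^Te=B^T\overline Be=e$.
\end{proof}

The idea is to perturb the phases of $z$ and $w$ by random real vectors $\theta$ and $\phi$ with $A\theta\approx\phi$. Then $Uz$ and $w$ receive almost the same noise. The curvature of the circle also pulls each coordinate inwards, at a rate set by its variance. If all these variances are equal, the pull contracts $Uz-w$.

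To construct $\theta$ and $\phi$, consider the symmetric unitaries
\[
S:=A^TA,\qquad \tilde S:=AA^T=ASA^\dagger .
\]
They satisfy $\overline S=S^{-1}$ and $\overline A=AS^{-1}$. Hence
\begin{equation}\label{eq:Q}
Q:=\re A=\tfrac12A(1+S^{-1}),\qquad Q^T=Q^\dagger=\tfrac12(1+S)A^\dagger .
\end{equation}
Fix an integer $m\geq1$ and define the Laurent polynomials
\[
p(x):=\frac1{\sqrt m}\sum_{|k|<m}\cos\Big(\frac{\pi k}{2m}\Big)x^k,\qquad
P:=p^2,\qquad \tilde P(x):=\frac{2+x+x^{-1}}4P(x).
\]
The coefficients $c_k$ of $p$ satisfy $\sum c_k^2=1$ and $c_{k-1}+c_{k+1}=2\cos(\pi/2m)c_k$ for $|k|<m$. Thus $P$ has constant term $1$, and its coefficient at $x$ is $\cos(\pi/2m)$. The constant term of $\tilde P$ is therefore
\[
\gamma:=\cos^2(\pi/4m).
\]
Both $P$ and $\tilde P$ involve only exponents $|k|<2m$, with coefficients of modulus at most one. On the unit circle, $0\leq P\leq4m$. The matrix $p(S)$ is real and symmetric.

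\begin{dfn}
One \emph{step of size $h$} from $(z,w)$ draws a standard Gaussian vector $g\in\R^n$, sets
\[
\theta:=p(S)g,\qquad\phi:=Q\theta,
\]
and moves to $z'_j:=z_je^{ih\theta_j}$, $w'_j:=w_je^{ih\phi_j}$.
\end{dfn}

Since $S^{-k}g=\overline{S^kg}$ and $\phi=\re(A\theta)$, a step costs fewer than $2m$ products with $U$ or $U^T$. By \eqref{eq:Q},
\begin{equation}\label{eq:cov}
\E\,\theta\theta^T=P(S),\qquad \E\,\phi\phi^T=\tilde P(\tilde S),\qquad \Gamma:=\E\,\phi\theta^T=QP(S).
\end{equation}
We measure how far the variances are from being constant by
\[
\Delta(z,w):=\frac1{\sqrt n}\Big(\|\diag P(S)-e\|+\|\diag\tilde P(\tilde S)-\gamma e\|\Big),
\]
where the $\diag$ of a matrix is the vector of its diagonal entries.

\begin{lem}\label{lem:step}
Let $U$ be any unitary and $0<h^2\leq1/(4m)$. Then one step satisfies
\[
\E\,d(z',w')\leq e^{-h^2/2}\,d(z,w)+h^2\Big(\frac1{3m^2}+3\Delta(z,w)+5mh^2\Big).
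\]
\end{lem}
\begin{proof}
Put $a_j:=\exp(-h^2P(S)_{jj}/2)$ and $b_i:=\exp(-h^2\tilde P(\tilde S)_{ii}/2)$. These numbers lie in $(0,1]$. Since $\theta_j-\phi_i$ is Gaussian, \eqref{eq:cov} gives
\[
n\big(1-\E\,d(z',w')\big)=\re\sum_{i,j}A_{ij}\,\E\,e^{ih(\theta_j-\phi_i)}=\re\sum_{i,j}b_iA_{ij}a_j\,e^{h^2\Gamma_{ij}} .
\]
We have $h^2|\Gamma_{ij}|\leq4mh^2\leq1$, and $|e^x-1-x|\leq x^2$ for $|x|\leq1$. So the right side is at least
\begin{equation}\label{eq:three}
\re\,b^TAa+h^2\re\,b^T(A\circ\Gamma)a-h^4\|\Gamma\|_F^2 .
\end{equation}
For the last term, $\|\Gamma\|_F^2\leq\tr P(S)^2\leq4m\tr P(S)\leq4mn(1+\Delta)$. It is therefore at most $n(4mh^4+h^2\Delta)$ in modulus.

In the first two terms we replace $a$ by $e^{-h^2/2}e$ and $b$ by $e^{-\gamma h^2/2}e$. The two Euclidean errors add up to at most $h^2\Delta\sqrt n/2$. Since $\|A\|=1$ and $h^2\|A\circ\Gamma\|\leq h^2\|A\|\|\Gamma\|\leq1$, each of the two terms changes by at most $h^2\Delta n/2$. Moreover, by \eqref{eq:Q},
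\[
\re\,e^T(A\circ\Gamma)e=\tr Q^TQP(S)=\tr\tilde P(S)=\tr\tilde P(\tilde S)\geq n(\gamma-\Delta).
\]
With $\kappa:=(1+\gamma)/2\in[\frac12,1]$, the bound \eqref{eq:three} now yields
\[
1-\E\,d(z',w')\geq e^{-\kappa h^2}\big(1-d(z,w)+\gamma h^2\big)-3h^2\Delta-4mh^4 .
\]
The claim follows because
\[
1-e^{-\kappa h^2}(1+\gamma h^2)\leq(\kappa-\gamma)h^2+h^4,\qquad
\kappa-\gamma=\tfrac12\sin^2\frac{\pi}{4m}\leq\frac1{3m^2}.\qedhere
\]
\end{proof}

The algorithm is now easy to state. Set
\begin{equation}\label{eq:par}
m:=\lceil7/\eps\rceil,\qquad h^2:=\frac1{10m^3},\qquad N:=\big\lceil2h^{-2}\log(2m^2)\big\rceil .
\end{equation}
Start from independent uniform $z,w\in\T^n$, perform $N$ steps, and return $(\diag(\overline w),\diag(z))$. The walk never evaluates the defect or its gradient.

Write $d_t,\Delta_t$ for the values after $t$ steps. Lemma \ref{lem:step} gives $\E d_{t+1}\leq e^{-h^2/2}\E d_t+h^2(m^{-2}+3\E\Delta_t)$. Since $d_0\leq2$ and $h^2/(1-e^{-h^2/2})\leq3$, we obtain for any starting point
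\begin{equation}\label{eq:total}
\E\,d_N\leq\frac4{m^2}+9\max_{t<N}\E\,\Delta_t .
\end{equation}

It remains to keep $\Delta_t$ small, even though the phases depend on $U$ through all earlier steps. For $X\in\C^{n\times n}$ define
\[
\mu(X):=\frac1n\sum_{j,k}|X_{jk}|^4+\frac1n\sum_j|X_{jj}|^2 .
\]
This quantity is unchanged by transposition, by complex conjugation, and by multiplication with diagonal unitaries. It satisfies
\begin{equation}\label{eq:mu}
\mu\Big(\sum_{s=1}^qX_s\Big)\leq q^3\sum_{s=1}^q\mu(X_s),\qquad \mu(X)\leq(1+\|X\|^2)\frac{\|X\|_F^2}n .
\end{equation}
A \emph{word} is a product of between $1$ and $4m$ factors that alternate between $A$ and $A^T$. There are $8m$ words. Let $\eta$ be the largest value of $\mu$ on them. For $0<k<2m$ the matrices $S^k$ and $\tilde S^k$ are words, and their inverses are their complex conjugates. Hence
\begin{equation}\label{eq:Deta}
\Delta\leq8m\sqrt\eta .
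\end{equation}
The key fact is that a step increases $\eta$, in expectation, by at most a factor that does not depend on $n$.

\begin{lem}\label{lem:eta}
Let $m\geq2$ and $h^2\leq1/(4m)$, and let $\eta_t$ be the value of $\eta$ after $t$ steps from a uniform starting point. There is a number $B\leq\exp(Cm\log m)$ such that $\E\,\eta_t\leq2B^{t+1}\sqrt{\nu(U)}$.
\end{lem}
\begin{proof}
We use proposition \ref{prop:fresh} from the appendix. Consider first $t=0$. Up to diagonal unitaries on the outside, a word is a product of factors $U$ and $U^T$ separated by $\diag(z_j^2)$ and $\diag(\overline w_j^2)$. These diagonal matrices have mean zero. Write each of the $2n$ phases as $\exp(2\pi i\Psi(g_l))$, where the $g_l$ are independent standard Gaussians and $\Psi$ is their distribution function. Then the Jacobians in proposition \ref{prop:fresh} have norm at most $4\pi/\sqrt{2\pi}<6$, and the matrices $K$ there are diagonal. By Cauchy--Schwarz, $\mu(U)\leq\nu(U)+\sqrt{\nu(U)}\leq2\sqrt{\nu(U)}$. Applying the proposition and summing over the words proves the case $t=0$.

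Now condition on the current state, and let $\eta$ be its value. It suffices to show $\E\,\eta'\leq B\eta$ for the next state. The new matrix is $A'=\diag(e^{-ih\phi})A\diag(e^{ih\theta})$. Up to diagonal unitaries on the outside, a word in $A'$ is therefore
\[
A_0D_1A_1\cdots D_rA_r,\qquad r<4m,
\]
where the $A_s$ alternate between $A$ and $A^T$, and each $D_s$ is $\diag(e^{2ih\theta})$ or $\diag(e^{-2ih\phi})$. Split
\[
D_s=\lambda_s1+2\Xi_s+E_s,\qquad \Xi_s:=\tfrac12(D_s-\E D_s),\qquad E_s:=\E D_s-\lambda_s1,
\]
with $\lambda_s=e^{-2h^2}$ in the first case and $\lambda_s=e^{-2\gamma h^2}$ in the second. Then $\|\Xi_s\|,\|E_s\|\leq1$. By \eqref{eq:Deta}, $\|E_s\|_F\leq2h^2\Delta\sqrt n\leq4\sqrt{n\eta}$.

Expand the product into $3^r$ terms. A term that contains some $E_s$ has $\mu\leq C^r\eta$, by \eqref{eq:mu}. Every other term is a scalar of modulus at most $2^r$ times a product of words in $A$ separated by matrices $\Xi_s$. We check the hypotheses of proposition \ref{prop:fresh} for such a product.

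The Jacobian of the diagonal of $\Xi_s$ with respect to $g$ is $hp(S)$ or $hQp(S)$, multiplied on the left by a diagonal unitary. Its norm is at most $2h\sqrt m\leq1$. Consequently each matrix $K$ agrees, up to the phases of its entries, with $h^2$ times one of $P(S)$, $\tilde P(\tilde S)$, $\Gamma$, $\Gamma^T$. Off the diagonal, each of these four matrices is a combination of at most $4m$ words or conjugates of words, with coefficients of modulus at most one. For $\Gamma$ this follows from \eqref{eq:Q} and the identity $AS^{-k}=\overline{AS^{k-1}}$. The triangle inequality in $\ell^4$ gives
\[
\sum_{l\neq l'}|K_{ll'}|^4\leq(4mh^2)^4n\eta\leq n\eta .
\]
So the proposition applies, and the expectation of $\mu$ for each term is at most $\exp(Cm\log m)\eta$. Summing over the terms by \eqref{eq:mu}, and then over the words, finishes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
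Use the parameters \eqref{eq:par}, so that $N=O(m^3\log m)$. By \eqref{eq:Deta}, lemma \ref{lem:eta} and Jensen's inequality, every $t<N$ satisfies
\[
\E\,\Delta_t\leq8m\big(2B^N\sqrt{\nu(U)}\big)^{1/2}\leq\exp(Cm^4\log^2m)\,\nu(U)^{1/4}.
\]
If the constant in the theorem is large enough, this is at most $1/(9m^2)$. Then \eqref{eq:total} gives $\E\,2d_N\leq10/m^2\leq\eps^2/4$. Markov's inequality and lemma \ref{lem:reform} show that the output is an $\eps$-normal form with probability at least $3/4$. The number of matrix--vector products is at most $2mN=O(m^4\log m)$.
\end{proof}

The defect of the output can be checked with one more product, so repetition makes the failure probability exponentially small. Since $\nu$ is multiplicative under tensor products, a few additional qubits bring every unitary within reach of the theorem.

\begin{cor}
Let $H$ be the Hadamard gate and $0<\eps\leq1/2$. There is a $k=O(\eps^{-4}\log^2(1/\eps))$ such that the conclusion of theorem \ref{thm:main} holds for $U\otimes H^{\otimes k}$, for every $n$ and every $U\in U(n)$.
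\end{cor}

\section{Local optima and the number of normal forms}\label{sec:land}

In our notation, the iteration of \cite{vos} starts from $z=w=e$. It alternately replaces $w$ by the phases of $Uz$, and $z$ by the phases of $U^\dagger w$. This is also the Gerchberg--Saxton method \cite{gs} for two constant intensity profiles. Neither replacement increases the defect.

The potential used in \cite{vos} is $n^2-|e^TAe|^2$. After a global phase is adjusted, its local minima are those of $d$. The conjecture in \cite[section 2]{vos} is that all of them are normal forms. For almost all $U$ this holds up to an error that vanishes with the dimension.

\begin{thm}\label{thm:haar}
Let $U\in U(n)$ be Haar distributed, and put $\eps_n:=C(\log n/n)^{1/8}$ with a suitable absolute constant $C$. With probability at least $1-e^{-n}$ the following both hold.
\begin{enumerate}
\item Every local minimum of $d$ is an $\eps_n$-normal form of $U$.
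\item For every $\eps\in[\eps_n,1/2]$ and every starting point, the walk with parameters \eqref{eq:par} returns an $\eps$-normal form with probability at least $3/4$.
\end{enumerate}
\end{thm}
\begin{proof}
On the event of proposition \ref{prop:haar} in the appendix,
\begin{equation}\label{eq:unif}
\Delta(z,w)\leq Cm^2\sqrt{\log n/n}\qquad\text{for all } z,w\in\T^n\text{ and all } m\leq n .
\end{equation}
Let $(z,w)$ be a local minimum. As $h\to0$, a step leaves any fixed neighbourhood of $(z,w)$ with probability $o(h^2)$. Hence $\E\,d(z',w')\geq d(z,w)-o(h^2)$. Comparing the terms of order $h^2$ with lemma \ref{lem:step} gives
\[
d(z,w)\leq m^{-2}+6\Delta(z,w).
\]
For $m=\lceil(n/\log n)^{1/8}\rceil$ the right side is at most $C(\log n/n)^{1/4}$, and lemma \ref{lem:reform} proves the first claim.

If $\eps\geq\eps_n$ and $m=\lceil7/\eps\rceil$, then \eqref{eq:unif} gives $\Delta\leq1/(9m^2)$ everywhere. The second claim now follows from \eqref{eq:total}, as in the proof of theorem \ref{thm:main}.
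\end{proof}

For general $U$ the conjecture is false. The iteration can stop with an entry sum of about $2\sqrt n$ instead of $n$. The obstruction is not a saddle point, so the small perturbations proposed in \cite{vos} do not remove it.

\begin{thm}\label{thm:trap}
For every $n\geq3$ there are a non-empty open set $\mathcal O\subset U(n)$ and a number $\sigma<\min(n,2\sqrt n+1)$ with the following property. For each $U\in\mathcal O$, the iteration started at or near $(e,e)$ satisfies $\re\,e^TAe\leq\sigma$ at all times, and $d$ has a local minimum that is not a normal form.
\end{thm}
\begin{proof}
Put $q:=n-1$, $c:=1/(2n)$ and $s:=\sqrt{1-c^2}$. Let $\mathcal K$ be the plane with orthonormal basis $(1,0,\ldots,0)^T$ and $(0,1,\ldots,1)^T/\sqrt q$. Define the symmetric unitary
\[
U_0:=O\oplus i\,1_{\mathcal K^\perp},\qquad O:=\begin{pmatrix}-c&s\\ s&c\end{pmatrix}.
\]
The vector $e$ lies in $\mathcal K$ and has coordinates $(1,\sqrt q)$. Therefore the row and column sums of $U_0$ are $(\alpha,\beta,\ldots,\beta)$, where
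\[
\alpha=s\sqrt q-c,\qquad\beta=s/\sqrt q+c,\qquad\alpha-\beta\geq s/\sqrt2-2c>0 .
\]
They are positive, so $(e,e)$ is a fixed point of the iteration and a critical point of $d$. Their total is $\alpha+q\beta<2\sqrt n+\frac12$. It is also smaller than $n$, by Cauchy--Schwarz, because $\alpha^2+q\beta^2=n$ and $\alpha\neq\beta$.

Let $\Lambda:=\diag(\alpha,\beta,\ldots,\beta)$. In the angles $(\theta,\phi)$ of $(z,w)$, the Hessian of $nd$ at $(e,e)$ is
\[
\theta^T\Lambda\theta+\phi^T\Lambda\phi-2\phi^T(\re U_0)\theta=x^T(\Lambda-\re U_0)x+y^T(\Lambda+\re U_0)y,
\]
where $x=(\theta+\phi)/\sqrt2$ and $y=(\theta-\phi)/\sqrt2$. Both matrices on the right preserve $\mathcal K$ and equal $\beta>0$ on $\mathcal K^\perp$. On $\mathcal K$ they are
\[
\begin{pmatrix}s\sqrt q&-s\\-s&s/\sqrt q\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}s\sqrt q-2c&s\\ s&s/\sqrt q+2c\end{pmatrix}.
\]
The first is positive semidefinite with kernel $\R e$. The second has positive trace and determinant $2c(\alpha-\beta)>0$. So the Hessian is positive definite apart from the common phase of $z$ and $w$. Modulo this phase, $(e,e)$ is a strict local minimum.

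We now work modulo the common phase. Choose closed balls $\mathcal B'\subset\mathcal B$ around $(e,e)$ such that $(e,e)$ is the only minimizer of $d$ on $\mathcal B$. Take $\mathcal B'$ so small that each of the two replacements is continuous on it and maps it into the interior of $\mathcal B$. Choose a level $\ell$ strictly between $d(e,e)$ and the minimum of $d$ on $\mathcal B\setminus\operatorname{int}\mathcal B'$.

For $U$ close to $U_0$, the set $\Omega:=\{(z,w)\in\mathcal B:d(z,w)\leq\ell\}$ still lies in $\operatorname{int}\mathcal B'$ and contains a neighbourhood of $(e,e)$. Both replacements still map it into $\mathcal B$. Since they do not increase $d$, they map $\Omega$ into itself. On $\Omega$, the value of $\re\,e^TAe$ exceeds $\alpha+q\beta$ by at most an amount that tends to zero as $U\to U_0$. A minimizer of $d$ on $\Omega$ is the required local minimum.
\end{proof}

Random restarts do not repair the iteration either. Take a direct sum of $k$ copies of the $3\times3$ example and start from uniformly random phases. The blocks evolve independently, and each starts in $\Omega$ with a fixed positive probability. Except with probability exponentially small in $k$, the defect therefore stays above a positive constant forever.

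We finally turn to the number of decompositions $U=e^{i\varphi}D_1AD_2$, where $A$ has unit row and column sums and the $D_i$ are diagonal unitaries with first entry one. These correspond bijectively to the vectors $z\in\T^n$ with first entry one and $Uz\in\T^n$. If the two Clifford tori meet transversally, there are at least $2^{n-1}$ of them \cite{cho}. The case $n=3$ is examined in \cite{ab}. Idel and Wolf suggested that the number might be exponential whenever the set of decompositions is discrete, and the bound $2^{n-1}$ is quoted without the transversality hypothesis in \cite{fr}. Discreteness, however, is not enough.

\begin{thm}
Let $F_n$ be the discrete Fourier transformation. The unitary
\[
U:=F_n\diag\big(1,e^{i\pi/n},\ldots,e^{i\pi(n-1)/n}\big)F_n^\dagger
\]
has exactly $n$ such decompositions.
\end{thm}
\begin{proof}
Let $\omega:=e^{2\pi i/n}$. Every $z\in\C^n$ can be written uniquely as $z_k=f(\omega^k)$, $0\leq k<n$, with a polynomial $f$ of degree less than $n$. Then $(Uz)_k=f(e^{i\pi/n}\omega^k)$.

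If $z$ and $Uz$ lie in $\T^n$, then $|f|^2-1$ vanishes at all $2n$-th roots of unity. On the unit circle it is a trigonometric polynomial of degree at most $n-1$, so it vanishes identically. Let $a\leq b$ be the lowest and highest exponents occurring in $f$. The coefficient of $|f|^2$ at frequency $b-a$ is non-zero, which forces $a=b$. With $z_0=1$, this leaves $f(x)=x^a$ for $0\leq a<n$. All $n$ of these are solutions.
\end{proof}

\section{Conclusion}

The unitary Sinkhorn normal form can be approximated in linear time for all sufficiently incoherent matrices, and to polynomially small error for almost all matrices. The proofs use no symplectic topology. The original iteration does not always converge to a normal form, and a discrete set of normal forms can have as few as $n$ elements.

Our algorithm does not settle the computational problem completely. Its output is approximate, and the bound on $\nu(U)$ in theorem \ref{thm:main} is very small: for complex Hadamard matrices the guaranteed error decays only like $(\log n)^{-1/4+o(1)}$. For coherent matrices the variances in \eqref{eq:cov} need not be nearly constant, and we do not know whether an efficient algorithm exists. Nor do we obtain an elementary proof of the exact theorem of \cite{iw}, or decide whether every unitary has at least $n$ normal forms.

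\begin{thebibliography}{MMMO17}\small
\bibitem[AB17]{ab} O.~Andersson and I.~Bengtsson. Clifford tori and unbiased vectors. \emph{Rep. Math. Phys.} 79, 2017. arXiv:1506.09062.
\bibitem[AF14]{af} G.~W.~Anderson and B.~Farrell. Asymptotically liberating sequences of random unitary matrices. \emph{Adv. Math.} 255, 2014.
\bibitem[BEP04]{bep} P.~Biran, M.~Entov and L.~Polterovich. Calabi quasimorphisms for the symplectic ball. \emph{Commun. Contemp. Math.} 6, 2004.
\bibitem[BGH01]{bgh} S.~G.~Bobkov, F.~G\"otze and C.~Houdr\'e. On Gaussian and Bernoulli covariance representations. \emph{Bernoulli} 7, 2001.
\bibitem[Cho04]{cho} C.-H.~Cho. Holomorphic discs, spin structures, and Floer cohomology of the Clifford torus. \emph{Int. Math. Res. Not.}, 2004.
\bibitem[DD14]{vos} A.~De Vos and S.~De Baerdemacker. Scaling a unitary matrix. \emph{Open Syst. Inf. Dyn.} 21, 2014. arXiv:1401.7883.
\bibitem[FR15]{fr} H.~F\"uhr and Z.~Rzeszotnik. On biunimodular vectors for unitary matrices. \emph{Linear Algebra Appl.} 484, 2015. arXiv:1506.06738.
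\bibitem[GK26]{gk} N.~Guillen and V.~A.~Kobzar. The Koml\'os conjecture for complex discrepancy. arXiv:2609.15071.
\bibitem[GS72]{gs} R.~W.~Gerchberg and W.~O.~Saxton. A practical algorithm for the determination of phase from image and diffraction plane pictures. \emph{Optik} 35, 1972.
\bibitem[IW15]{iw} M.~Idel and M.~M.~Wolf. Sinkhorn normal form for unitary matrices. \emph{Linear Algebra Appl.} 471, 2015. arXiv:1408.5728.
\bibitem[MM13]{mm} E.~Meckes and M.~Meckes. Spectral measures of powers of random matrices. \emph{Electron. Commun. Probab.} 18, 2013.
\bibitem[MMMO17]{mmmo} S.~Mei, T.~Misiakiewicz, A.~Montanari and R.~I.~Oliveira. Solving SDPs for synchronization and MaxCut problems via the Grothendieck inequality. \emph{COLT}, 2017.
\bibitem[MS23]{ms} A.~Montanari and E.~Subag. Solving systems of random equations via first and second-order optimization algorithms. arXiv:2306.13326.
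\bibitem[Pis86]{pis} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} 1206, 1986.
\bibitem[Saw85]{saw} J.~Sawa. The best constant in the Khintchine inequality for complex Steinhaus variables, the case $p=1$. \emph{Studia Math.} 81, 1985.
\bibitem[Sin64]{sin} R.~Sinkhorn. A relationship between arbitrary positive matrices and doubly stochastic matrices. \emph{Ann. Math. Statist.} 35, 1964.
\bibitem[Sub21]{sub} E.~Subag. Following the ground states of full-RSB spherical spin glasses. \emph{Comm. Pure Appl. Math.} 74, 2021.
\end{thebibliography}

\appendix

\section{Probabilistic preliminaries}\label{sec:app}

\subsection{Three standard facts}

Let $g,g'$ be independent standard Gaussian vectors in $\R^q$, and let $f,f_1,f_2:\R^q\to\C$ be smooth with bounded gradients. The Gaussian Poincar\'e inequality \cite{pis} states that
\begin{equation}\label{eq:poin}
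\E|f-\E f|^k\leq C\,\E\|\nabla f\|^k\qquad(k=2,4).
\end{equation}
With $g_\tau:=\tau g+\sqrt{1-\tau^2}\,g'$, the covariance identity \cite{bgh} reads
\begin{equation}\label{eq:covid}
\E f_1f_2-\E f_1\,\E f_2=\int_0^1\E\big[\nabla f_1(g)^T\,\nabla f_2(g_\tau)\big]\,d\tau .
\end{equation}
Finally, let $f:U(n)\to\R$ be $\lambda$-Lipschitz in the Frobenius norm. For Haar-distributed $U$ and $t>0$, \cite[corollary 17]{mm} gives
\begin{equation}\label{eq:conc}
\mathbb P\big(f(U)\geq\E f+t\big)\leq\exp\big(-nt^2/(12\lambda^2)\big).
\end{equation}

\subsection{Correlated random phases preserve incoherence}

\begin{prop}\label{prop:fresh}
Let $g\in\R^q$ be standard Gaussian, and let $r\geq1$, $\eta\geq0$. For $s=1,\ldots,r$ let $\xi^s:\R^q\to\C^n$ be smooth, with $\E\,\xi^s(g)=0$, with entries of modulus at most one, and with Jacobian $J_s$ of norm at most $6$. Assume that every matrix $K=J_s(x)J_{s'}(x')^T$, for all $s,s'$ and all $x,x'\in\R^q$, satisfies
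\[
\sum_{l\neq l'}|K_{ll'}|^4\leq n\eta .
\]
Let $V_0,\ldots,V_r$ be fixed unitaries with $\mu(V_s)\leq\eta$, and put $\Xi_s:=\diag(\xi^s(g))$. Then
\[
W:=V_0\Xi_1V_1\cdots\Xi_rV_r\qquad\text{satisfies}\qquad\E\,\mu(W)\leq(Cr^4)^r\eta .
\]
\end{prop}
\begin{proof}
Suppose that every consecutive subproduct $V_s\Xi_{s+1}\cdots V_{s'}$ with $s'-s<r$ has $\E\mu\leq M\eta$, where $M\geq1$. For $r=1$ this holds with $M=1$. By induction it suffices to prove $\E\mu(W)\leq Cr^4M\eta$. By \eqref{eq:mu} we may treat $W-\E W$ and $\E W$ separately.

\emph{The fluctuation.} Write $W=X_s\Xi_sY_s$, where $X_s:=V_0\cdots V_{s-1}$ and $Y_s:=V_s\cdots V_r$ are the subproducts on either side of $\Xi_s$. Both are contractions. The product rule gives
\[
\|\nabla W_{jk}\|\leq6\sum_{s=1}^r\sqrt{Z^s_{jk}},\qquad Z^s_{jk}:=\sum_l|(X_s)_{jl}|^2\,|(Y_s)_{lk}|^2 .
\]
The matrix with entries $|(Y_s)_{lk}|^2$ has row and column sums at most one, and hence operator norm at most one. This gives the first of the following bounds, and Cauchy--Schwarz gives the second:
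\[
\sum_{j,k}(Z^s_{jk})^2\leq n\mu(X_s),\qquad\sum_jZ^s_{jj}\leq n\sqrt{\mu(X_s)\mu(Y_s)} .
\]
Apply \eqref{eq:poin} with exponent $4$ to all entries of $W$, and with exponent $2$ to the diagonal entries. Summing, we obtain $\E\mu(W-\E W)\leq Cr^4M\eta$.

\emph{The mean.} We have $\E W=V_0\,\E[\Xi_1Y_1]$, and the $(l,k)$ entry of $\Xi_1Y_1$ is $\xi^1_l(Y_1)_{lk}$. For $s\geq2$ write $Y_1=T_s\Xi_sY_s$, where $T_s:=V_1\cdots V_{s-1}$ is the subproduct between $\Xi_1$ and $\Xi_s$. Since $\E\xi^1=0$, the identity \eqref{eq:covid} gives
\[
\E[\Xi_1Y_1]=\sum_{s=2}^r\int_0^1\E\big[(K_s\circ T_s)\,Y_s\big]\,d\tau,\qquad K_s:=J_1(g)J_s(g_\tau)^T,
\]
where $T_s$ and $Y_s$ are evaluated at $g_\tau$. For $r=1$ the sum is empty. The diagonal entries of $K_s$ have modulus at most $36$. Treating the off-diagonal entries by Cauchy--Schwarz, we find
\[
\|K_s\circ T_s\|_F^2\leq36^2\,n\mu(T_s)+n\sqrt{\eta\,\mu(T_s)}\leq Cn\big(\eta+\mu(T_s)\big).
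\]
As $g_\tau$ is standard Gaussian and $\|Y_s\|\leq1$, it follows that $\|\E W\|_F^2\leq Cr^2nM\eta$. Since $\|\E W\|\leq1$, the second inequality in \eqref{eq:mu} yields $\mu(\E W)\leq Cr^2M\eta$.
\end{proof}

\subsection{A uniform bound for Haar unitaries}

\begin{prop}\label{prop:haar}
Let $U\in U(n)$ be Haar distributed. With probability at least $1-e^{-n}$,
\[
\|\diag S^k\|+\|\diag\tilde S^k\|\leq Ck\sqrt{\log n}
\]
holds simultaneously for all $z,w\in\T^n$ and all $1\leq k\leq2n$.
\end{prop}
\begin{proof}
Fix $z,w,k$ and a unit vector $x\in\C^n$, and let $f(U):=\re\sum_jx_j(S^k)_{jj}$. Multiplying $U$ by $e^{i\alpha}$ multiplies $S^k$ by $e^{2ik\alpha}$, so $\E f=0$. The matrix $S^k$ is a product of $2k$ unitary factors $A$ and $A^T$, so $f$ is $2k$-Lipschitz. By \eqref{eq:conc},
\[
\mathbb P\big(f\geq Ck\sqrt{\log n}\big)\leq\exp(-C^2n\log n/48).
\]
The same bound holds with $\tilde S$ in place of $S$.

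Take a union bound over both matrices, all $k\leq2n$, all $z,w$ whose entries are $n$-th roots of unity, and all $x$ in a $\frac12$-net of the unit sphere with at most $5^{2n}$ points. There are at most $4n\cdot n^{2n}\cdot5^{2n}$ events, so for large $C$ their total probability is at most $e^{-n}$. Outside these events, $\|\diag S^k\|$ and $\|\diag\tilde S^k\|$ are at most $2Ck\sqrt{\log n}$ for all such $z,w$.

Rounding the entries of arbitrary $z,w$ to $n$-th roots of unity changes $A$ by at most $2\pi/\sqrt n$ in Frobenius norm. It therefore changes $S^k$ and $\tilde S^k$ by at most $4\pi k/\sqrt n$, which is absorbed by enlarging $C$.
\end{proof}

\end{document}
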